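\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\run}{\operatorname{run}}

\begin{document}

\title{Ideals and simplicity of reduced graph product C$^{\ast}$-algebras}
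\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the ideal structure of reduced graph products of arbitrary separable C$^{\ast}$-probability spaces over finite irreducible graphs with at least three vertices. Every ideal has finite codimension or consists of compact operators, and the growth series of the associated Coxeter group decides whether either kind occurs. This gives a necessary and sufficient condition for simplicity. We further prove that these graph products are selfless whenever they are simple.
\end{abstract}

\maketitle

\section*{Introduction}

Graph products of operator algebras go back to M{\l}otkowski \cite{Ml} and to Caspers and Fima \cite{CF}. Given a graph $\Gamma$ and a C$^{\ast}$-algebra $A_v$ with a state $\omega_v$ for every vertex $v$, the reduced graph product $(A,\omega)$ is generated by copies of the $A_v$ which commute along the edges and are free otherwise. Examples include reduced free products, minimal tensor products, reduced C$^{\ast}$-algebras of graph products of groups, and right-angled Hecke C$^{\ast}$-algebras.

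It is a basic problem to decide from $\Gamma$ and the vertex algebras whether $A$ is simple. For free products Avitzour \cite{Av} gave a sufficient condition in terms of unitaries, and Dykema \cite{Dy} found all ideals for finite-dimensional abelian factors. See \cite{DR} for pure infiniteness and \cite{ELN} for recent classification results. Klisse characterized the simplicity of right-angled Hecke C$^{\ast}$-algebras in \cite{Kl1}. In \cite{Kl2} he extended his method to graph products in which every vertex algebra contains a suitable centered element $a$ with $aa^{\ast}$ invertible. The stronger property of selflessness \cite{Ro} is known under assumptions on unitaries in the vertex algebras (see \cite{FKOP}, \cite{GKPT}) and for the simple Hecke C$^{\ast}$-algebras of free products of groups of order two \cite{KP}. On the von Neumann algebraic side, Raum and Skalski \cite{RS} computed the center in the right-angled Hecke case, and Charlesworth and Jekel \cite{CJ} found the type I factor summands of graph products with faithful states. To our knowledge, neither an exact criterion for simplicity nor a description of the ideals has been available for general vertex algebras.

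Our starting point is the argument of \cite{Kl1}. There, a state which annihilates an ideal is extended to a larger algebra, containing the projections $Q_w$ onto the words that begin with $w$, and is then moved by Hecke operators. A word has only polynomially many prefixes of a given length. So if the growth series diverges exponentially, the state can be pushed into one of the projections $Q_s$. We replace the Hecke operators by finite families of elements, and we also analyze what happens when the pushing fails. The resulting operator inequalities force the representation to be finite-dimensional, whatever the growth series does.

The answer is phrased in terms of \emph{blocks} of $(A_v,\omega_v)$. These are the type I factor summands $z$ in the GNS-representation on which the density matrix of $\omega_v$ has finite rank. If $\alpha_1,\dots,\alpha_m$ are its non-zero eigenvalues, we set $q(z):=\sum_j\alpha_j^{-1}-1$. A block is \emph{faithful} if its density matrix is invertible and \emph{isolated} if $A_v$ contains its compact operators. Let $\cR\subseteq[0,\infty)^V$ be the region of convergence of the growth series of the right-angled Coxeter group of $\Gamma$. Recall that $\Gamma$ is \emph{irreducible} if its complement is connected.

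\begin{theorem*}
Let $\Gamma$ be a finite irreducible graph with at least three vertices, and let $A_v\neq\C$, $v\in V$, be separable unital C$^{\ast}$-algebras with GNS-faithful states. Their reduced graph product $A$ has the following properties.
\begin{enumerate}
\item Every closed ideal of $A$ has finite codimension or consists of compact operators on the Fock space.
\item The finite-dimensional irreducible representations of $A$ correspond to the tuples $(z_v)_{v\in V}$ of faithful blocks with $(q(z_v))_v\in\overline{\cR}$. There are finitely many of them.
\item $A$ contains a non-zero compact operator if and only if there is a tuple of isolated blocks with $(q(z_v))_v\in\cR$.
\end{enumerate}
In particular, $A$ is simple if and only if no tuple as in (2) or (3) exists.
\end{theorem*}

\begin{theorem*}
In the same setting assume that $A$ is simple. Then $(A,\omega)$ is selfless. If all $\omega_v$ are tracial, $A$ has a unique tracial state, stable rank one and strict comparison. Otherwise $A$ is purely infinite.
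\end{theorem*}

The states need not be tracial or faithful, and no unitaries are required. We also characterize simplicity for infinite irreducible graphs. An arbitrary graph product is the minimal tensor product of the graph products over the irreducible components. We do not treat components with exactly two vertices, for which (1) fails already for $\C^2\ast\C^2$.\\

\noindent\emph{Structure.} Section \ref{prelim} fixes the notation. Section \ref{tech} contains the two main technical statements, one on non-compact elements and one on representations in which states cannot be pushed. In Section \ref{obstr} we construct the finite-dimensional representations and the compact operators. The two theorems are proved in Sections \ref{simple} and \ref{selfless}.

\section{Preliminaries and notation}\label{prelim}

\subsection{General notation}
Representations of unital algebras are unital, ideals of C$^{\ast}$-algebras are closed and two-sided, and inner products are linear in the first variable. We write $\cB(\cH)$ and $\cK(\cH)$ for the bounded and the compact operators on $\cH$. Unital completely positive is abbreviated to u.c.p.

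\subsection{Graphs and Coxeter groups}
Let $\Gamma$ be a simplicial graph with vertex set $V$. We write $u\perp v$ if $u$ and $v$ are distinct and not joined by an edge. \emph{Except in Corollary \ref{infinite}, $\Gamma$ is finite and irreducible with $\#V\geq3$.} Let $W$ be the group generated by $V$ subject to $v^2=e$ for all vertices and $uv=vu$ for all edges. A product in $W$ is \emph{reduced} if the word lengths add up. We call $w$ a \emph{prefix} of $g$, and write $w\leq g$, if $w\cdot(w^{-1}g)$ is reduced.

Two reduced expressions for $g\in W$ differ by interchanges of neighboring commuting letters \cite[Section 3.4]{Da}. Say that a letter lies below a later letter if their types $u,v$ satisfy $u=v$ or $u\perp v$, and take the transitive closure. The resulting partial order on the letters, the \emph{heap} of $g$ \cite{Vi}, depends only on $g$. Its downward closed subsets are the prefixes of $g$. A prefix is therefore determined by its number of letters of each type, so
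\begin{equation}\label{prefix}
\#\{w\leq g\mid |w|=n\}\leq(n+1)^{\#V}.
\end{equation}
Let $\sL(g)$ and $\sR(g)$ be the sets of types of the minimal and of the maximal letters. Neither set contains vertices $u\perp v$, and $gg'$ is reduced if and only if $\sR(g)\cap\sL(g')=\emptyset$.

A \emph{path} from $v_1$ to $v_n$ is a word $v_1\cdots v_n$ with $v_i\perp v_{i+1}$ for all $i$. It is \emph{covering} if every vertex occurs in it. Any two vertices are the ends of a covering path. If $p$ is a covering path from $t$ and $gpg'$ is reduced, then all letters of $g$ lie below the last letter of $p$, and $\sL(pg')=\{t\}$.

For $q\in[0,\infty)^V$ and a reduced expression $w=v_1\cdots v_n$ put $q_w:=q_{v_1}\cdots q_{v_n}$. Let $W(q):=\sum_{w\in W}q_w$ and $\cR:=\{q\mid W(q)<\infty\}$. By monotonicity, $q\in\overline{\cR}$ if and only if $\lambda q\in\cR$ for all $0<\lambda<1$.

\subsection{Graph products}
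We recall the construction of \cite{CF}. For $v\in V$ let $A_v\neq\C$ be a separable unital C$^{\ast}$-algebra with a state $\omega_v$ whose GNS-representation $(\cH_v,\xi_v)$ is faithful. View $A_v\subseteq\cB(\cH_v)$ and extend $\omega_v$ as a vector state. Elements of its kernel are called \emph{centered}. Put $\cH_v^{\circ}:=\xi_v^{\perp}$. For $g\in W$ let $\cH_g^{\circ}$ be the tensor product of the spaces $\cH_v^{\circ}$ over the letters of $g$, with $\cH_e^{\circ}=\C\Omega$. The \emph{Fock space} is $\cH:=\bigoplus_g\cH_g^{\circ}$. For reduced products we identify $\cH_g^{\circ}\otimes\cH_{g'}^{\circ}$ with $\cH_{gg'}^{\circ}$.

The decomposition $\cH=\cH_v\otimes\bigoplus_{v\notin\sL(g)}\cH_g^{\circ}$ lets $\cB(\cH_v)$ act on $\cH$, and we suppress this action from the notation. If $v\notin\sL(g)$, then $a\in\cB(\cH_v)$ acts on $\cH_g^{\circ}$ as a scalar plus a term which \emph{creates} a minimal letter. If $v\in\sL(g)$, it acts as the sum of two terms. One \emph{modifies} the minimal letter of type $v$ by the compression of $a$ to $\cH_v^{\circ}$. The other \emph{deletes} this letter by means of the functional $\langle a\,\cdot\,,\xi_v\rangle$.

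Let $\cA\subseteq\cB(\cH)$ be the $\ast$-algebra generated by the $A_v$. An element has \emph{degree at most $L$} if it is a linear combination of products of at most $L$ elements of vertex algebras. The \emph{reduced graph product} $A$ is the norm closure of $\cA$. The vector $\Omega$ is cyclic, and its state $\omega$ is tracial if and only if all $\omega_v$ are.

In the same way one obtains actions $\rho_v$ of $\cB(\cH_v)$ on the maximal letters. They commute with $A_u$ for $u\neq v$. For $x,y\in\cB(\cH_v)$ the commutator $[x,\rho_v(y)]$ is a multiple of $[x,y]$ on the words whose letters all commute with $v$, and vanishes on the other words. Hence
\begin{equation}\label{comm}
\|[x,\rho_v(y)]\|_{\cB(\cH)}\leq\|[x,y]\|_{\cB(\cH_v)} .
\end{equation}

Let $Q_w$ be the projection onto $\bigoplus_{w\leq g}\cH_g^{\circ}$ and put $N_w:=\prod_{v\in\sR(w)}(1-Q_v)$. Note that $Q_uQ_v=0$ if $u\perp v$. A \emph{reduced word of type $w$} is a product $a=a_1\cdots a_n$ of centered elements $a_i\in\cB(\cH_{v_i})$, where $w=v_1\cdots v_n$ is reduced. It satisfies
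\begin{equation}\label{create}
a\eta=a\Omega\otimes\eta\qquad(\eta\in N_w\cH).
\end{equation}
We fix centered self-adjoint elements $d_v\in A_v$ with $\omega_v(d_v^2)=1$. For a path $p=v_1\cdots v_n$ we write $d_p:=d_{v_1}\cdots d_{v_n}$.

Finally, let $\cH^v$ be the linear span of the $\cH_g^{\circ}$ with $v\in\sR(g)$. If $v\in\sR(g)$ and $\sL(g')=\{t\}$ with $t\perp v$, then $gg'$ is reduced and $\sL(gg')=\sL(g)$. So for $\vartheta\in\cH_{g'}^{\circ}$ and $a$ in any vertex algebra,
\begin{equation}\label{shield}
a(\zeta\otimes\vartheta)=(a\zeta)\otimes\vartheta\qquad(\zeta\in\cH^v).
\end{equation}

\subsection{Blocks}
\begin{definition}
A \emph{block} of $A_v$ is a non-zero central projection $z\in A_v''$ such that $zA_v''\cong\cB(K_z)$ for a Hilbert space $K_z$ and the density matrix of $\omega_v$ on $\cB(K_z)$ has finite rank $m$. With $\alpha_1,\dots,\alpha_m$ its non-zero eigenvalues, we put $q(z):=\sum_j\alpha_j^{-1}-1$. The block is \emph{faithful} if $m=\dim K_z$. It is \emph{isolated} if $\cK(K_z)\subseteq A_v$.
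\end{definition}

Since $\xi_v$ is cyclic, $z\cH_v\cong K_z\otimes\C^m$. Thus the blocks are the central projections for which $zA_v'$ is a full matrix algebra, and the density matrix of $\omega_v$ on $zA_v'$ again has the eigenvalues $\alpha_j$. The ideal $A_v\cap\cK(\cH_v)$ is the direct sum of the algebras $\cK(K_z)$ over the isolated blocks. Faithful blocks satisfy $q(z)>0$, because $A_v\neq\C$. Since $q(z)+1\geq\omega_v(z)^{-1}$, only finitely many blocks have $q(z)$ below a given bound.

\section{Paths and completely positive maps}\label{tech}

\subsection{Markers}
Our assumptions on $\Gamma$ provide three distinct vertices $\sa\perp\sbb\perp\scc$, which we fix. The subword formed by the letters $\sbb$ and $\scc$ in a reduced expression for $g$ depends only on $g$. Let $\run(g)$ be the maximal number of consecutive letters $\sbb$ in this subword.

\begin{lemma}\label{marker}
For $t,r\in V$ and $M\geq1$ there are covering paths $\kappa_1,\kappa_2,\dots$ from $t$ to $r$ with the following property. If $g\kappa_ig'=h\kappa_jh'$, where both products are reduced and $\run(g),\run(h)\leq M$, then $i=j$ and $g=h$.
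\end{lemma}

\begin{proof}
Let $\tau$ be a covering path from $t$ to $\sbb$ and $\tau'$ a path from $\scc$ to $r$. Put $N:=M+|\tau|$ and $\kappa_i:=\tau(\sa\sbb)^{N+i}\tau'$. In the subword of $g\kappa_ig'$ consider the first run of more than $N$ letters $\sbb$. It starts after the last $\scc$ of $\tau$ and ends just before the first letter of $\tau'$. Its length determines $i$. The letter $\scc$ which follows it, together with all letters below this one, forms the prefix $g\tau(\sa\sbb)^{N+i}\scc$. This determines $g$.
\end{proof}

\subsection{Non-compact elements}

\begin{proposition}\label{noncompact}
Let $x\in A$ be non-compact and $s\in V$. Then there is $b\in A$ with $\|xb\eta\|\geq\|\eta\|$ for all $\eta\in Q_s\cH$.
\end{proposition}

\begin{proof}
We first claim that there is $\varepsilon>0$ with the following property. For every finite set $F\subseteq\bigcup_uA_u$ and every $L\geq1$ there are $v\in V$ and a unit vector $\zeta$ with $\|x\zeta\|\geq\varepsilon$ and
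\begin{equation}\label{stable}
a_k\cdots a_1\zeta\in\cH^v\qquad(0\leq k\leq L,\ a_i\in F).
\end{equation}
Each $a_i$ creates, modifies or deletes only minimal letters. So if some letter of $g$ is not deleted by any product of at most $L$ elements of $F$, then every maximal letter above it, or equal to it, survives and stays maximal. Let $P_n$ be the projection onto the words of length at least $n$.

Assume first that $\inf_n\|xP_n\|>0$. If $|g|>L\#V$, then some vertex occurs more than $L$ times in $g$, and its last occurrence cannot be deleted in $L$ steps. Let $v(g)$ be the type of a maximal letter above or equal to this occurrence. Partition these $g$ according to $v(g)$. On one of the corresponding subspaces $x$ has norm at least $\inf_n\|xP_n\|/\#V$, which gives the claim.

If $\|xP_n\|\to0$, then the restriction of $x$ to some $\cH_g^{\circ}$ has essential norm $\varepsilon'>0$. Let $G_u\subseteq\cH_u^{\circ}$ be the finite-dimensional span of the vectors $Q_ua_1^{\ast}Q_ua_2^{\ast}\cdots Q_ua_k^{\ast}\xi_u$ with $1\leq k\leq L$ and $a_i\in F\cap A_u$. The orthogonal complement of the tensor product of the $G_u$ in $\cH_g^{\circ}$ is an orthogonal sum of $|g|$ subspaces, in each of which one fixed letter lies in $G_u^{\perp}$. Such a letter is not deleted in $L$ steps, by the choice of $G_u$. On one of these subspaces $x$ has norm at least $\varepsilon'/|g|$. The claim follows again.

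Now choose $x_0\in\cA$ with $\|x-x_0\|\leq\varepsilon/4$. It is a linear combination of products of at most $L$ elements of some finite set $F$. Take $v$ and $\zeta$ as in the claim, and let $M$ bound the lengths of all words occurring in \eqref{stable}. Choose $t\perp v$ and $r\perp s$, and let $\kappa:=\kappa_1$ be given by Lemma \ref{marker}. By that lemma,
\[
\|\zeta'\otimes d_\kappa\Omega\otimes\eta\|=\|\zeta'\|\,\|\eta\|
\]
for all $\eta\in Q_s\cH$ and all $\zeta'\in\cH^v$ supported on words of length at most $M$. By \eqref{shield} and \eqref{stable}, $x_0(\zeta\otimes d_\kappa\Omega\otimes\eta)=x_0\zeta\otimes d_\kappa\Omega\otimes\eta$. Hence $\|x(\zeta\otimes d_\kappa\Omega\otimes\eta)\|\geq\frac{\varepsilon}{2}\|\eta\|$.

Let $b_0\in\cA$ be a linear combination of reduced words, of types occurring in $\zeta$, with $\|x\|\,\|\zeta-b_0\Omega\|\leq\varepsilon/4$. By \eqref{create} we have $b_0d_\kappa\eta=b_0\Omega\otimes d_\kappa\Omega\otimes\eta$, so $b:=4\varepsilon^{-1}b_0d_\kappa$ is as required.
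\end{proof}

\subsection{Admissible families}
A finite family $F_v$ of centered operators on $\cH_v$ is \emph{admissible} if $\sum_{a\in F_v}|\langle\zeta,a\xi_v\rangle|^2\leq\|\zeta\|^2$ for all $\zeta\in\cH_v$. Given such families and a reduced expression $w=v_1\cdots v_n$, let $F_w$ be the family of all products $a_1\cdots a_n$ with $a_i\in F_{v_i}$. It does not depend on the expression. Since $Q_w\cH=\cH_w^{\circ}\otimes N_w\cH$, it follows from \eqref{create} that
\begin{equation}\label{bessel}
\sum_{a\in F_w}aN_wa^{\ast}\leq Q_w .
\end{equation}

The following families will turn out to be extremal. Let $M\subseteq\cB(\cH_v)$ be a finite-dimensional $\ast$-algebra with unit $f$, on which $\omega_v$ is faithful. Let $\pi$ be a representation of $M+\C1$ with $\pi(f)=1$. A \emph{standard family} for $M$ is a family $F$ of centered elements of $M+\C1$ such that the vectors $a\xi_v$, $a\in F\cup\{1\}$, form an orthonormal basis of $(M+\C1)\xi_v$.

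Choose matrix units $e_{ij}$ for the simple summands of $M$ with $\omega_v(e_{ij})=\delta_{ij}\alpha_j$. A second orthonormal basis consists of the vectors $\alpha_j^{-1/2}e_{ij}\xi_v$ and, unless it vanishes, a multiple of $(1-f)\xi_v$. As $\pi(a)$ is a linear function of $a\xi_v$, a change of basis gives
\begin{align}
\sum_{a\in F\cup\{1\}}a\xi_v\otimes\pi(a)^{\ast}&=\sum_{i,j}\alpha_j^{-1}e_{ij}\xi_v\otimes\pi(e_{ji}),\label{std1}\\
x+\sum_{a\in F}\pi(a)x\pi(a)^{\ast}&=\sum_{i,j}\alpha_j^{-1}\pi(e_{ij})x\pi(e_{ji})\label{std2}
\end{align}
for every operator $x$. Here $i$ and $j$ belong to the same summand. In particular, on each summand $\sum_{a\in F}\pi(a)\pi(a)^{\ast}$ is the scalar $\sum_j\alpha_j^{-1}-1$.

The next proposition is our main tool. Its first and last steps adapt the comparison of prefixes and growth from \cite[Section 2]{Kl1}.

\begin{proposition}\label{key}
Let $\pi\colon A\to\cB(E)$ be a representation with a u.c.p.\ extension $\tilde\pi\colon\cB(\cH)\to\cB(E)$ such that $\tilde\pi(1-Q_s)\geq\varepsilon>0$ for some $s\in V$. Then $\pi(A)$ is finite-dimensional. If $\pi$ is irreducible, then it is the tensor product of the representations $A_v\to\cB(K_{z_v})$ for a tuple of faithful blocks with $(q(z_v))_v\in\overline{\cR}$.
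\end{proposition}

\begin{proof}
\emph{Step 1: An operator inequality.} The map $\tilde\pi$ is an $A$-bimodule map. The elements $d_v$ and $d_v^2-1$ are centered, and $d_v^2+(d_v^2-1)^2\geq3/4$. After scaling they form admissible families $F_v^0$ with $\sum_{a\in F_v^0}aa^{\ast}\geq c>0$.

Let $w\neq e$ and $v\in\sR(w)$, and choose a covering path $p$ from some $t\perp v$ to $s$. Then $Q_p\leq N_w$ and $N_p=1-Q_s$. So \eqref{bessel} gives
\[
\tilde\pi(N_w)\geq\tilde\pi(Q_p)\geq\sum_{a\in F_p^0}\pi(a)\tilde\pi(1-Q_s)\pi(a)^{\ast}\geq\varepsilon c^{|p|}.
\]
Only one path per vertex is needed, so there is $\delta>0$ with $\tilde\pi(N_w)\geq\delta$ for all $w\in W$.

Now let $F_v\subseteq A_v$ be arbitrary admissible families and put $\Phi_w(x):=\sum_{a\in F_w}\pi(a)x\pi(a)^{\ast}$ for $x\in\cB(E)$. By \eqref{bessel}, $\delta\Phi_w(1)\leq\tilde\pi(Q_w)$. Therefore
\begin{equation}\label{main}
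\sum_{w\in X}\Phi_w(1)\leq\delta^{-1}\Big\|\sum_{w\in X}Q_w\Big\|\qquad\text{for all finite }X\subseteq W.
\end{equation}

\emph{Step 2: One vertex.} Apply \eqref{main} to $X=\{v\}$ and to families with one element. This gives $\|\pi(a)\|\leq C\|a\xi_v\|$ for all $a\in A_v$, with $C:=1+\delta^{-1/2}$. By Kaplansky's density theorem, $\pi|_{A_v}$ extends to a normal representation of $A_v''$ which satisfies the same inequality. Let $z$ be its central support. Every non-zero projection in $zA_v''$ has $\omega_v$-measure at least $C^{-2}$. Hence $zA_v''$ is finite-dimensional and $z$ is a finite sum of faithful blocks.

From now on let $F_v$ be a standard family for $zA_v''$. For $a\in F_v$ approximate $a\xi_v$ by vectors $a'\xi_v$ with $a'\in A_v$ centered. Then $\pi(a')$ approximates $\pi(a)$ in norm, and the new family is admissible after multiplication by a scalar close to $1$. So \eqref{main} remains valid for the standard families. By \eqref{std2}, $\Phi_v(1)$ is invertible.

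\emph{Step 3: Two vertices.} Let $u\perp v$. We show that $\pi(A_u)$ or $\pi(A_v)$ consists of scalars. There is a third vertex $t$ with $t\perp u$ or $t\perp v$, say $t\perp v$. If $(uv)^kt\leq g$, then exactly $k$ letters $v$ lie below the first $t$ in $g$. So the projections $Q_{(uv)^kt}$, $k\geq1$, are pairwise orthogonal. Since $\Phi_t(1)$ is invertible, \eqref{main} yields a constant $C'$ with
\begin{equation}\label{summable}
\sum_{k=1}^{n}(\Phi_u\Phi_v)^k(1)\leq C'\qquad(n\geq1).
\end{equation}

Assume that neither algebra is scalar. Let $e'\in\pi(A_u)$ and $e''\in\pi(A_v)$ be images of diagonal matrix units as in \eqref{std2}. Both projections differ from $0$ and $1$. We claim that there is a non-zero self-adjoint $x\in\cB(E)$ which is off-diagonal with respect to both $e'$ and $e''$. If they do not commute, take $x:=i[e',e'']$. If they commute, then either $e'e''$ and $(1-e')(1-e'')$ are both non-zero, or $e'(1-e'')$ and $(1-e')e''$ are. Let $x$ be a rank one operator between the two ranges plus its adjoint.

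For this $x$ the right-hand side of \eqref{std2} vanishes at both vertices, that is, $\Phi_u(x)=\Phi_v(x)=-x$. Hence $\pm x\leq\|x\|(\Phi_u\Phi_v)^k(1)$ for all $k$, which contradicts \eqref{summable}.

\emph{Step 4: Conclusion.} The algebras $\pi(A_v)$ are finite-dimensional, and by Step 3 they commute pairwise. So $\pi(A)$ is finite-dimensional. If $\pi$ is irreducible, each $\pi(A_v)$ is a factor and thus comes from a single faithful block $z_v$. With $q_v:=q(z_v)$ we then have $\Phi_w(1)=q_w$. By \eqref{prefix} and \eqref{main}, $\sum_{|w|=n}q_w\leq\delta^{-1}(n+1)^{\#V}$, so $q\in\overline{\cR}$.
\end{proof}

\section{Finite-dimensional representations and compact operators}\label{obstr}

\subsection{Finite-dimensional representations}
Let $z=(z_v)_v$ be a tuple of blocks and put $q_v:=q(z_v)$. Let $f_v\in A_v''$ be the support projection of the density matrix in $z_v$. Put $M_v:=f_vA_v''f_v\cong\cB(f_vK_{z_v})$ and $E:=\bigotimes_vf_vK_{z_v}$. For $b\in A_v''$ commuting with $f_v$, let $\pi_z(b)$ be $bf_v$ acting on the $v$-th factor of $E$. If $z_v$ is faithful, then $f_v=z_v$ and $\pi_z$ is defined on all of $A_v''$. The following construction generalizes the Hecke eigenvectors of \cite{RS}; compare also \cite{CJ}.

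\begin{proposition}\label{exist}
If $q\in\overline{\cR}$, there are isometries $U_\lambda\colon E\to\cH\otimes E$, $0<\lambda<1$, with
\[
\|(b\otimes1)U_\lambda-U_\lambda\pi_z(b)\|\leq2\lambda^{-1}(1-\lambda)\|b\|
\]
for all $v\in V$ and all $b\in A_v''$ commuting with $f_v$. If $q\in\cR$, one may also take $\lambda=1$. In particular, if all $z_v$ are faithful and $q\in\overline{\cR}$, then $\pi_z$ extends to an irreducible representation of $A$.
\end{proposition}

\begin{proof}
Let $F_v$ be a standard family for $M_v$, and extend $\pi_z$ multiplicatively to $F_w$. Define $Y_w\colon E\to\cH_w^{\circ}\otimes E$ by $Y_w\eta:=\sum_{a\in F_w}a\Omega\otimes\pi_z(a)^{\ast}\eta$. By \eqref{std2}, $Y_w^{\ast}Y_w=q_w$. Hence
\[
U_\lambda:=W(\lambda^2q)^{-1/2}\sum_{w\in W}\lambda^{|w|}Y_w
\]
is an isometry.

The right-hand side of \eqref{std1}, viewed as a map $E\to f_v\cH_v\otimes E$, intertwines $\pi_z(b)$ and $b\otimes1$, as one checks on the matrix units. It follows that $Y_w+Y_{vw}$ intertwines them whenever $v\notin\sL(w)$. The sum $W(\lambda^2q)^{-1/2}\sum_{v\notin\sL(w)}\lambda^{|w|}(Y_w+Y_{vw})$ differs from $U_\lambda$ by an operator of norm at most $\lambda^{-1}(1-\lambda)$. This proves the estimate.

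Letting $\lambda\to1$ shows that, for faithful blocks, every polynomial in elements of the $A_v$ has norm on $E$ at most its norm on $\cH$.
\end{proof}

\subsection{Compact operators}

\begin{proposition}\label{compact}
We have $A\cap\cK(\cH)\neq0$ if and only if there is a tuple of isolated blocks with $(q(z_v))_v\in\cR$.
\end{proposition}

\begin{proof}
Let $z$ be such a tuple and keep the notation above. Then $M_v\subseteq A_v$. Let $B\subseteq\cA$ be the unital algebra generated by the $M_v$. By Proposition \ref{exist} with $\lambda=1$, $\pi_z$ extends to a representation of $B$ with $(b\otimes1)U_1=U_1\pi_z(b)$. Its kernel $\mathfrak n$ has finite codimension in the finitely generated algebra $B$. It is therefore generated as a left ideal by finitely many elements $y_i$. The operator $h:=\sum_iy_i^{\ast}y_i\in A$ has a non-zero kernel, since $(h\otimes1)U_1=0$. It suffices to show that $h$ is invertible modulo $\cK(\cH)$, because then the projection onto its kernel has finite rank and lies in $A$.

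Otherwise there is a state $\psi$ on $\cB(\cH)$ which vanishes on $h$ and on $\cK(\cH)$. Its GNS-vector $\eta$ satisfies $\mathfrak nB\eta=0$. Let $Q_w^0:=\sum_{a\in F_w}aN_wa^{\ast}$, a subprojection of $Q_w$. We claim that $Q_w=Q_w^0$ on $B\eta$.

For $w=v$ this holds because $1-f_v\in\mathfrak n$ and $f_v\cH_v=M_v\xi_v$, so that $(Q_v-Q_v^0)f_v=0$. If $w=vw'$ is reduced and $\eta'\in B\eta$, then by induction
\[
Q_w\eta'=Q_wQ_v^0\eta'=\sum_{a\in F_v}a(1-Q_v)Q_{w'}a^{\ast}\eta'=\sum_{a\in F_v}a(1-Q_v)Q_{w'}^0a^{\ast}\eta'=Q_w^0\eta' .
\]
It follows that $\psi(Q_w)\leq\psi(\sum_{a\in F_w}aa^{\ast})=q_w$. Further, the projection $p_w$ onto $\cH_w^{\circ}$ satisfies $\psi(p_w)=\psi(p_wQ_w^0)=0$, since $p_wQ_w^0$ has finite rank. Now $1\leq\sum_{|w|<n}p_w+\sum_{|w|=n}Q_w$ gives $1\leq\sum_{|w|=n}q_w$ for all $n$. This contradicts $q\in\cR$.

Conversely, let $P\in A$ be a non-zero projection of finite rank, and let $\pi$ be the restriction of $A'$ to $P\cH$. As $\Omega$ is separating for $A'$, its state is faithful on the finite-dimensional summand of $A'$ which supports $\pi$. So $y\Omega\mapsto\pi(y)$ is a bounded map of finite rank, hence Hilbert--Schmidt. Thus there is a constant $C$ with $\sum_i\pi(y_i)\pi(y_i)^{\ast}\leq C$ whenever $y_i\in A'$ and the vectors $y_i\Omega$ are orthonormal.

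By \eqref{comm}, $\rho_v(A_v')\subseteq A'$. The normal representation $\pi\circ\rho_v$ of $A_v'$ is finite-dimensional, so its central support is a finite sum of blocks. Among these let $z_v$ minimize $q_v:=q(z_v)$. Let $F_v\subseteq A_v'$ be a standard family for the supporting summand. By \eqref{std2}, $\sum_{a\in F_v}\pi(\rho_v(a))\pi(\rho_v(a))^{\ast}\geq q_v$. Choose one reduced expression $v_1\cdots v_n$ for each element of $W$. The vectors $\rho_{v_1}(a_1)\cdots\rho_{v_n}(a_n)\Omega$ with $a_i\in F_{v_i}$ are then orthonormal. Hence $W(q)\leq C$.

It remains to show that $z_v$ is isolated. Let $z'$ be the complement of the sum of all isolated blocks of $A_v$. The representation of $A_v$ on $z'\cH_v$ annihilates $A_v\cap\cK(\cH_v)$. By Voiculescu's theorem \cite{Vo}, the identity representation of $A_v$ is approximately unitarily equivalent to its direct sum with infinitely many copies of this representation. By restricting to suitable copies we obtain $S_n\in\cB(\cH_v)$ with $S_n^{\ast}S_n=z'$, $S_n\to0$ weakly and $\|[a,S_n]\|\to0$ for all $a\in A_v$. By \eqref{comm}, $\rho_v(S_n)$ asymptotically commutes with $A$ in norm. Therefore
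\[
\|\rho_v(z')P\|=\|\rho_v(S_n)P\|\leq\|P\rho_v(S_n)P\|+\|[\rho_v(S_n),P]\|\to0 .
\]
So $z_v\leq1-z'$, as required.
\end{proof}

\section{Ideals and simplicity}\label{simple}

\begin{theorem}\label{ideals}
Statements (1)--(3) of the first theorem in the introduction hold. The graph product $A$ is simple if and only if there is neither a tuple of faithful blocks with parameter in $\overline{\cR}$ nor a tuple of isolated blocks with parameter in $\cR$.
\end{theorem}

\begin{proof}
Let $\pi$ be a representation of $A$ whose kernel contains a non-compact element, and fix $s\in V$. By Proposition \ref{noncompact} there is $y\in\ker\pi$ with
\[
\|Q_s\eta\|\leq\|yQ_s\eta\|\leq\|y\eta\|+\|y\|\,\|(1-Q_s)\eta\|\qquad(\eta\in\cH).
\]
Hence $1\leq2y^{\ast}y+(1+2\|y\|^2)(1-Q_s)$. By Arveson's theorem $\pi$ has a u.c.p.\ extension $\tilde\pi$ to $\cB(\cH)$, and we get $\tilde\pi(1-Q_s)\geq(1+2\|y\|^2)^{-1}$. So Proposition \ref{key} applies to $\pi$. This proves (1).

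Let $u\perp v$. The operators $d_{(uv)^k}$, $k\geq1$, map each unit vector in $\cH^{\circ}_{(uv)^n}$ to an orthonormal sequence, for every $n$. They are thus linearly independent modulo $\cK(\cH)$. So the kernel of a finite-dimensional representation contains non-compact elements, and the correspondence in (2) follows from Propositions \ref{key} and \ref{exist}.

If $q\in\overline{\cR}$, then $q_uq_v\leq1$ for all $u\perp v$. The parameters of the faithful blocks of $A_u$ are bounded away from $0$. So $q_v$ is bounded, which leaves finitely many tuples.

Statement (3) is Proposition \ref{compact}. The criterion for simplicity follows, because $A$ is unital and infinite-dimensional.
\end{proof}

In particular, the intersection $A_0$ of the kernels of all finite-dimensional representations is the smallest ideal which is not contained in $\cK(\cH)$, and $A_0/(A_0\cap\cK(\cH))$ is simple.

For a subset $\Lambda\subseteq V$, the subalgebra $A_\Lambda$ generated by the $A_v$, $v\in\Lambda$, is the graph product over the induced subgraph \cite{CF}. Write $\cR_\Lambda$ for the corresponding region of convergence.

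\begin{corollary}\label{infinite}
Let $\Gamma$ be infinite and irreducible. Then $A$ is simple if and only if there is no tuple of faithful blocks with $(q(z_v))_{v\in\Lambda}\in\overline{\cR_\Lambda}$ for all finite $\Lambda\subseteq V$.
\end{corollary}

\begin{proof}
The algebra $A$ is the inductive limit of the $A_\Lambda$ over the finite irreducible $\Lambda$ with $\#\Lambda\geq3$. By Proposition \ref{exist}, a tuple as in the statement gives compatible homomorphisms on the $A_\Lambda$. They define a non-injective unital homomorphism $A\to\bigotimes_v\cB(K_{z_v})$.

Conversely, a non-zero proper ideal $I$ meets some $A_\Lambda$ non-trivially. If $\Lambda'\supsetneq\Lambda$ is finite and irreducible, then $A_\Lambda$ acts with infinite multiplicity on the Fock space of $\Lambda'$. Indeed, for $t\in\Lambda'\setminus\Lambda$ and $u\in\Lambda'$ with $u\perp t$, each of the words $(tu)^k$ contributes a copy of the Fock space of $\Lambda$. So $I\cap A_{\Lambda'}$ contains non-compact elements, and by Theorem \ref{ideals} the algebra $A_{\Lambda'}$ has a finite-dimensional representation. Thus every $A_v$ has faithful blocks, and the tuple of those with minimal parameter is as in the statement.
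\end{proof}

\begin{example}
If $A_v=\C^2$ with weights proportional to $(1,q_v)$, the two blocks have the parameters $q_v^{\pm1}$. For $\#V\geq3$ we recover the main theorem of \cite{Kl1}.

Next, let $\Gamma$ be the pentagon and let all vertex algebras equal $(B,\varphi)$ with $\varphi$ faithful. Isolated blocks are then faithful. For constant $q$ we have $W(q)^{-1}=1-5x+5x^2$ with $x=q/(1+q)$, see \cite[Chapter 17]{Da}. So the critical parameter is $(3-\sqrt5)/2$. Blocks with $m\geq2$ have parameter at least $3$. Hence $A$ is simple if and only if no character $\chi$ of $B$ satisfies $\varphi\geq\frac{5+\sqrt5}{10}\chi$.
\end{example}

\section{Selflessness}\label{selfless}

By \cite{Ro}, $(A,\omega)$ is \emph{selfless} if and only if for some $(D,\tau)$ with $D\neq\C$ the reduced free product $(A,\omega)\ast(D,\tau)$ has a state preserving embedding into an ultrapower of $(A,\omega)$ which is diagonal on $A$. Following Ozawa \cite{Oz}, we look for approximate isometries $T$ with $T^{\ast}aT\approx\omega(a)$ whose real part is close to $A$. Throughout this section we fix vertices $t\perp r$.

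\begin{lemma}\label{push}
If $A$ has no finite-dimensional representations and $\varepsilon>0$, there are finitely many $y_i\in\cA$ with $\|\sum_iy_i^{\ast}y_i-1\|\leq\varepsilon$ and $\sum_iy_i^{\ast}(1-Q_r)y_i\leq\varepsilon^2$.
\end{lemma}

\begin{proof}
Put $\varepsilon':=\varepsilon^2/2$ and consider the convex cone of all finite sums $\sum_iy_i^{\ast}(\varepsilon'-(1-Q_r))y_i$ with $y_i\in A$. Assume that it contains no positive invertible operator. By the Hahn--Banach theorem there is a state $\psi$ on $\cB(\cH)$ with $\psi(y^{\ast}(1-Q_r)y)\geq\varepsilon'\psi(y^{\ast}y)$ for all $y\in A$. Compress its GNS-representation to the $A$-cyclic subspace of the GNS-vector. This gives a representation of $A$ to which Proposition \ref{key} applies, a contradiction.

So one of the sums is positive and invertible, and then so is $G:=\sum_iy_i^{\ast}y_i$. It remains to approximate the $y_iG^{-1/2}$ by elements of $\cA$.
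\end{proof}

Let $\tau$ be a covering path from $t$ to $\sbb$, and let $\sbb\tau'$ be a path ending in $r$. The paths $\beta_0:=\tau\sa\sbb\tau'$ and $\beta_1:=\tau\scc\sbb\tau'$ have a common length $l$. Counting the letters $\scc$ below the first $\sbb$ after $\tau$ shows that $Q_{\beta_0}Q_{\beta_1}=0$. For $\sigma\in\{0,1\}^k$ put $\beta_\sigma:=\beta_{\sigma_1}\cdots\beta_{\sigma_k}$ and $d_\sigma:=d_{\beta_\sigma}$. These are paths from $t$ to $r$ with $\run(\beta_\sigma)\leq2l$. For fixed $k$ the projections $Q_{\beta_\sigma}$ are pairwise orthogonal.

\begin{lemma}\label{row}
There is a constant $C_0$ with the following property. If $p_\sigma$, $\sigma\in\{0,1\}^k$, are paths of a common length $n<2^{k/2}-1$ and $p_\sigma$ starts with $\beta_\sigma$, then $2^{-k}\sum_\sigma d_{p_\sigma}d_{p_\sigma}^{\ast}\leq C_0$.
\end{lemma}

\begin{proof}
For a path $p=v_1\cdots v_n$ we have $d_p=\sum_{j=0}^n\ell_je_j$, where
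\[
\ell_j:=d_{v_1}(1-Q_{v_1})\cdots d_{v_j}(1-Q_{v_j}),\qquad e_j:=d_{v_{j+1}}Q_{v_{j+1}}d_{v_{j+2}}\cdots d_{v_n},
\]
with $\ell_0=e_n=1$. By \eqref{create}, $\ell_j\ell_j^{\ast}\leq Q_{v_1\cdots v_j}$ and $\|e_j\|\leq K:=\max_v\|d_v\|$. So the $j$-th summand contributes a row of norm at most $K2^{-\min(\lfloor j/l\rfloor,k)/2}$ to the row operator $(2^{-k/2}d_{p_\sigma})_\sigma$. The sum of these bounds is at most $K(4l+1)$.
\end{proof}

\begin{proposition}\label{free}
Assume that $A$ has no finite-dimensional representations. There is a constant $C$ with the following property. Let $0<\varepsilon<1$, let $F\subseteq\cA$ be a finite set containing $1$, and let $m\in\cA$ be a reduced word with $\omega(m^{\ast}m)=1$ whose type is a path from $t$ to $t$. Then there are $x\in A$, $T\in\cB(\cH)$ and a state $\varphi$ on $A$ such that
\begin{enumerate}
\item $\|T^{\ast}aT-\varphi(a)\|\leq C\varepsilon\|a\|$ and $T^{\ast}a\Omega=0$ for all $a\in F$;
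\item $\|x-T\|\leq C(\varepsilon+\omega(mm^{\ast})^{1/2})$;
\item if $m=m^{\ast}$, then $x=x^{\ast}$ and $\|x-T-T^{\ast}\|\leq\varepsilon$;
\item if $\omega$ is tracial, then $\|\varphi-\omega\|\leq C\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a family $(y_i)$ from Lemma \ref{push} and add the element $\varepsilon1$ to it. Split each $y_i$ as $Q_ry_i+(1-Q_r)y_i$. This gives a constant $C_1$, depending only on $C_0$, such that
\begin{equation}\label{sandwich}
\Big\|\sum_iy_i^{\ast}D_iy_i-1\Big\|\leq C_1\varepsilon\quad\text{whenever }0\leq D_i\leq C_0\text{ and }Q_rD_iQ_r=Q_r .
\end{equation}

Let $L$ bound the degrees of all $y_ia$ and $y_iay_{i'}^{\ast}$ with $a\in F$. Apply Lemma \ref{marker} with $M=L+2l$ to obtain distinct markers $\kappa_{ii'}$ from $t$ to $r$, one for each pair $(i,i')$. Let $k>L$ be so large that Lemma \ref{row} applies to all paths below and that $2^{-k}\|m\|(\sum_i\|y_i\|)^2\leq\varepsilon^2$. For $\alpha=(i,\sigma)$ and $\alpha'=(i',\sigma')$ with $\sigma,\sigma'\in\{0,1\}^k$ put
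\[
p(\alpha,\alpha'):=\beta_\sigma\kappa_{ii'}\beta_\sigma\beta_{\sigma'},\qquad d_{\alpha\alpha'}:=d_{p(\alpha,\alpha')},\qquad\ell_{\alpha\alpha'}:=d_{\alpha\alpha'}(1-Q_r).
\]

We claim that every $b\in\cA$ of degree at most $L$ satisfies
\begin{equation}\label{orth}
\ell_{\gamma\gamma'}^{\ast}\,b\,\ell_{\alpha\alpha'}=\delta_{\alpha\gamma}\delta_{\alpha'\gamma'}\,\omega(d_\sigma^{\ast}bd_\sigma)(1-Q_r).
\end{equation}
Indeed, let $\eta\in(1-Q_r)\cH$. The last letter of $\beta_\sigma$ cannot be deleted in $L$ steps, so \eqref{shield} gives
\[
b\ell_{\alpha\alpha'}\eta=bd_\sigma\Omega\otimes d_{\kappa_{ii'}}\Omega\otimes d_\sigma\Omega\otimes d_{\sigma'}\Omega\otimes\eta .
\]
The words occurring in $bd_\sigma\Omega$ consist of at most $L$ letters followed by a final segment of $\beta_\sigma$, so their runs are at most $M$. By Lemma \ref{marker}, the inner product with a vector in the range of $\ell_{\gamma\gamma'}$ vanishes unless the markers agree. If they agree, it is the product of the inner products of the parts before and after the marker. The second factor vanishes unless the sequences $\sigma,\sigma'$ agree as well. This proves \eqref{orth}.

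For $n\in\{m,m^{\ast}\}$ define
\[
x_n:=2^{-k}\sum_{\alpha,\alpha'}y_i^{\ast}d_{\alpha\alpha'}\,n\,d_{\alpha'\alpha}^{\ast}y_{i'}\in\cA,\qquad T_n:=2^{-k}\sum_{\alpha,\alpha'}y_i^{\ast}\ell_{\alpha\alpha'}\,nQ_r\,d_{\alpha'\alpha}^{\ast}y_{i'} .
\]
Then $x_m^{\ast}=x_{m^{\ast}}$. By \eqref{create}, $nQ_r$ has range in $Q_t\cH$. Hence $Q_rnQ_r=0$ and $Q_rn^{\ast}(1-Q_r)nQ_r=\omega(n^{\ast}n)Q_r$. The first identity gives
\[
x_m-T_m-T_{m^{\ast}}^{\ast}=2^{-k}\sum_{\alpha,\alpha'}y_i^{\ast}\ell_{\alpha\alpha'}\,m\,\ell_{\alpha'\alpha}^{\ast}y_{i'} .
\]
The $\ell_{\alpha\alpha'}$ are partial isometries with orthogonal ranges, so this operator has norm at most $2^{-k}\|m\|(\sum_i\|y_i\|)^2\leq\varepsilon^2$. The second identity and \eqref{orth} give, for $a\in F$,
\[
T_n^{\ast}aT_n=\omega(n^{\ast}n)\sum_\alpha\varphi_\alpha(a)\sum_{i'}y_{i'}^{\ast}D_{\alpha,i'}y_{i'},
\]
where
\[
\varphi_\alpha(a):=2^{-k}\omega(d_\sigma^{\ast}y_iay_i^{\ast}d_\sigma),\qquad D_{\alpha,i'}:=2^{-k}\sum_{\sigma'}d_{\alpha'\alpha}Q_rd_{\alpha'\alpha}^{\ast}.
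\]
By Lemma \ref{row}, $D_{\alpha,i'}\leq C_0$. By \eqref{create}, $d_{\alpha'\alpha}^{\ast}$ maps $Q_r\cH$ isometrically into itself. So \eqref{sandwich} applies. The $\varphi_\alpha$ are positive functionals, and with $\varphi_0:=\sum_\alpha\varphi_\alpha$ we obtain
\begin{equation}\label{cov}
\|T_n^{\ast}aT_n-\omega(n^{\ast}n)\varphi_0(a)\|\leq C_1\varepsilon\,\omega(n^{\ast}n)\,\varphi_0(1)\|a\| .
\end{equation}

Since $\varepsilon1$ belongs to the family, $c:=\varphi_0(1)\geq\varepsilon^2$. Put $\varphi:=c^{-1}\varphi_0$, $x:=c^{-1/2}x_m$ and $T:=c^{-1/2}T_m$. The estimate in (1) is \eqref{cov}. Moreover $T^{\ast}a\Omega=0$, because $y_ia\Omega$ is supported on words of length at most $L$. Statements (2) and (3) follow from $\|x-T-c^{-1/2}T_{m^{\ast}}^{\ast}\|\leq\varepsilon$, together with \eqref{cov} for $n=m^{\ast}$ and $a=1$.

If $\omega$ is tracial, then $\varphi_0(a)=\omega(aZ)$ with $Z:=\sum_iy_i^{\ast}(2^{-k}\sum_\sigma d_\sigma d_\sigma^{\ast})y_i$. By Lemma \ref{row} and \eqref{sandwich}, $\|Z-1\|\leq C_1\varepsilon$. This gives (4).
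\end{proof}

\begin{theorem}
Assume that $A$ is simple. Then $(A,\omega)$ is selfless. If all $\omega_v$ are tracial, $A$ has a unique tracial state, stable rank one and strict comparison. Otherwise $A$ is purely infinite.
\end{theorem}

\begin{proof}
Let $\omega$ be tracial. Apply Proposition \ref{free} with $m=d_t$, with $\varepsilon\to0$, and with finite sets increasing to a dense subset of $A$. For a free ultrafilter $\mathcal U$ on $\mathbb N$ we obtain an isometry $T$ in the norm ultrapower $\cB(\cH)^{\mathcal U}$ with $T^{\ast}aT=\omega(a)$ for $a\in A$ and $T+T^{\ast}\in A^{\mathcal U}$.

We conclude as in \cite{Oz}. Let $C^{\ast}(A,\ell)$ be the Toeplitz--Pimsner algebra of the correspondence $\cH\otimes A$, where $\ell$ is the creation operator of $\Omega\otimes1$. By its universal property \cite{Pi} there is a homomorphism $C^{\ast}(A,\ell)\to\cB(\cH)^{\mathcal U}$ which is diagonal on $A$ and sends $\ell$ to $T$. Since $T^{\ast}a\Omega=0$, the ultrapower of the vector state at $\Omega$ pulls back to the vacuum state. With respect to the vacuum state, $A$ and $\ell+\ell^{\ast}$ generate the reduced free product of $(A,\omega)$ with $C([-2,2])$ and the semicircle law \cite{Sh}. We thus get a trace preserving, hence injective, homomorphism of this free product into $A^{\mathcal U}$. So $(A,\omega)$ is selfless. The remaining properties hold for all selfless C$^{\ast}$-algebras with a faithful trace \cite{Ro}.

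Now let $\omega$ be non-tracial, and choose $t$ such that $\omega_t$ is not a trace. There is a centered $b\in A_t$ with $\omega_t(bb^{\ast})<\omega_t(b^{\ast}b)=1$. Let $a\in A$ be positive and non-zero. By simplicity there are $c_1,\dots,c_N\in A$ such that the elements $a_j:=c_j^{\ast}ac_j$ sum to $1$. Given $\varepsilon>0$, let $F$ consist of $1$ and of contractions in $\cA$ within distance $\varepsilon$ of the $a_j$. Put $m:=b(d_rb)^n$, with $n$ so large that $\omega(mm^{\ast})=\omega_t(bb^{\ast})^{n+1}\leq\varepsilon^2$.

Proposition \ref{free} yields $x\in A$ and a state $\varphi$ with $\|x^{\ast}a_jx-\varphi(a_j)\|\leq C'\varepsilon$ for all $j$, where $C'$ depends only on $C$. For some $j$ we have $\varphi(a_j)\geq1/N$. If $\varepsilon$ is small, $(c_jx)^{\ast}a(c_jx)$ is therefore invertible. So $A$ is purely infinite. Simple purely infinite C$^{\ast}$-probability spaces are selfless by \cite{Oz}.
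\end{proof}

\end{document}
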